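\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Both free boundaries in the double obstacle problem]{Optimal Regularity of Both Free Boundaries in the Fully Nonlinear Double Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the no-sign double obstacle problem for a uniformly elliptic fully nonlinear operator, near a point where the two obstacles meet in a thick set. We prove that both free boundaries are graphs whose normals have modulus of continuity $1/|\log r|$. The operator need not be convex, concave or differentiable, the data are only H\"older continuous, and no thickness is assumed for the solution. For every translation invariant operator, we construct a solution for which both free boundaries attain this modulus. Previously, $C^1$ regularity was known for both free boundaries in the case of the Laplacian, and for the lower one in the case of convex $C^1$ operators.
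\end{abstract}

\maketitle

\section{Introduction}

In the obstacle problem with one obstacle, the free boundary is regular near points where the contact set is thick. This was proved for the Laplacian in \cite{Caf,CKS} and for convex fully nonlinear operators in \cite{Lee,FS,IMa}. Recently, Zahl \cite{Zah} showed that flat free boundaries are smooth for smooth translation invariant operators, without convexity.

With two obstacles $\phi_1\le\phi_2$, the problem reads
\begin{equation}\label{FB}\tag{$FB$}
\phi_1\le u\le\phi_2,\qquad
\begin{cases}
F(D^2u,x)\ge0&\text{in }\{u>\phi_1\},\\
F(D^2u,x)\le0&\text{in }\{u<\phi_2\}.
\end{cases}
\end{equation}
It has two free boundaries, which can meet only where the obstacles touch. Its reduced form, with the sign condition removed, is
\begin{equation}\label{NS}\tag{$FB_{\rm nosign}$}
F(D^2u,x)=f\chi_{\Omega(u)\cap\{u<\psi\}}+F(D^2\psi,x)\chi_{\Omega(u)\cap\{u=\psi\}},\quad u\le\psi
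\end{equation}
in $B_1\subset\R^n$, $n\ge2$, where $\Omega(u)=B_1\setminus\{u=|\nabla u|=0\}$.

For the Laplacian, Aleksanyan \cite{Ale} analyzed blowups in the plane, and Lee, Park and Shahgholian \cite{LPS} proved that both free boundaries of \eqref{NS} are $C^1$ if the zero sets of $u$ and $\psi$ are thick at every scale. Lee and Park \cite{LP} treated convex operators $F\in C^1$; see \cite{LP2} for the parabolic problem. They proved that the lower free boundary is $C^1$ if the common zero set of $u$ and $\psi$ is thick at every scale. They left the upper free boundary open, because $\psi-u$ solves a problem with a concave operator. Neither \cite{LPS} nor \cite{LP} gives a modulus of continuity for the normal.

In this paper, we show that \emph{both} free boundaries are of class $C^{1,\log}$ for \emph{every} uniformly elliptic operator with H\"older dependence on $x$. Thickness is required only of the obstacle, and only along a sequence of scales. We also show that the modulus $1/|\log r|$ is optimal for each translation invariant operator. To our knowledge, the modulus and its optimality are new even for the Laplacian.

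The closest result with this modulus is that of Savin and Yu \cite{SY}, who obtained optimal $C^{1,\log}$ regularity in the triple membrane problem for the Laplacian. Earlier, the free boundaries of the two-phase membrane problem were shown in \cite{SUW} to be $C^1$ but in general not $C^{1,\rm Dini}$.

\subsection{Methodology and contents}

Consider first constant data and the obstacle $\frac a2(x_n^+)^2$. In \cite{LP}, global solutions are classified by showing that the supremum of $\partial_\tau u/x_n$ vanishes for tangential directions $\tau$. This idea comes from \cite{LS,IMb}; see also \cite{Ind}. Our main step makes it quantitative:
\[
|\nabla'u|\le m\,x_n\ \text{ in }B_{4R}^+\quad\Longrightarrow\quad|\nabla'u|\le(m-cm^2)\,x_n\ \text{ in }B_1^+ .
\]
If $\partial_\tau u$ is well below $mx_n$ somewhere, the Harnack inequality gives a gain of order $m$. Otherwise $u$ varies so much in the direction $\tau$ that it must touch one of the obstacles on a slab of height $m$. On top of the slab $\partial_\tau u=0$ and $mx_n=m^2$, which gives a gain of order $m^2$. Iteration produces the logarithm. A dichotomy with a quadratic gain also underlies \cite{SY}, where it is derived from approximate solutions for the Laplacian. Our argument uses only the Pucci inequalities, and so it treats the two obstacles alike.

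Away from the zero set of $\psi$, we need a flatness theorem for the single obstacle problem. The theorem of \cite{Zah} does not cover nonsmooth operators, $x$-dependence, or solutions without sign. We prove what we need by improvement of flatness, in the spirit of \cite{DS}. As in the boundary regularity theory of \cite{SS}, Krylov's estimate for tangential derivatives takes the place of convexity.

Section \ref{s2} contains the structure of the obstacle, quadratic growth, and approximation by solutions with constant data. In Section \ref{s3} we prove the logarithmic estimate, the flatness theorem, and the regularity of the free boundaries. Section \ref{s4} proves optimality.

\subsection{Reduction of \eqref{FB}}\label{ssred}

Suppose that $\phi_1,\phi_2\in C^{1,1}$ have uniformly H\"older continuous Hessians in $\{\phi_1<\phi_2\}$. Let $A_1$ be a H\"older continuous extension of $D^2\phi_1$ from this set, and put
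\[
\hat F(M,x)=F(M+A_1(x),x)-F(A_1(x),x),\quad f=-F(A_1(x),x),\quad\psi=\phi_2-\phi_1 .
\]
Then $v=u-\phi_1$ satisfies $0\le v\le\psi$, and the sets $\{v>0\}$ and $\{v<\psi\}$ lie in $\{\phi_1<\phi_2\}$. Hence $\hat F(D^2v,x)\ge f$ in $\{v>0\}$ and $\hat F(D^2v,x)\le f$ in $\{v<\psi\}$. This is \eqref{NS} in the sense of Definition \ref{dsol} below.

\subsection{Notations}
We write $x=(x',x_n)$ and use the following notation.
\[
\begin{array}{ll}
\nabla',\ B'_r,\ B_r^+&\text{the gradient in $x'$, the ball in $\R^{n-1}$, }B_r\cap\{x_n>0\}\\
\Lambda(u),\ \Omega(u)&\{u=|\nabla u|=0\}\text{ and its complement}\\
\Gamma(u),\ \Gamma^\psi(u)&\text{the free boundaries }\partial\Omega(u)\text{ and }\partial\{u<\psi\}\text{ in the domain}\\
u_{z,r}&\text{the rescaling }u(z+rx)/r^2\\
\cP^\pm&\text{the Pucci operators with constants }0<\lambda_0\le\lambda_1\\
\underline\cS,\ \overline\cS,\ \cS&\text{the classes }\cP^+(D^2w)\ge0,\ \cP^-(D^2w)\le0,\text{ and their intersection}
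\end{array}
\]
Differential inequalities are meant in the viscosity sense \cite{CC}. Outside Section \ref{s4} and Theorem \ref{T2}, the constants $c,C>0$ never depend on the solution.

\subsection{Conditions on $F$, $f$ and $\psi$}
Fix $\alpha\in(0,1)$ and $c_0,L>0$. For $x,y\in B_1$ and symmetric matrices $M,M'$, we assume:
\begin{enumerate}
\item[(F1)] $F(0,x)=0$.
\item[(F2)] $\cP^-(M-M')\le F(M,x)-F(M',x)\le\cP^+(M-M')$.
\item[(F3)] $|F(M,x)-F(M,y)|\le L(1+\|M\|)|x-y|^\alpha$.
\item[(D1)] $c_0\le f\le L$ and $|f(x)-f(y)|\le L|x-y|^\alpha$.
\item[(D2)] $\psi\in C^{1,1}(B_1)$, $\|D^2\psi\|\le L$ and $0\in\Gamma(\psi)$. Moreover $\psi\in C^2(\Omega(\psi))$, and for $x,y\in\Omega(\psi)$,
\[
\|D^2\psi(x)-D^2\psi(y)\|\le L|x-y|^\alpha,\qquad F(D^2\psi(x),x)\ge f(x)+c_0 .
\]
\end{enumerate}
These conditions are invariant under rotations of the coordinates.

\subsection{Definitions}

\begin{definition}[Thickness]
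We set $\delta_r(\psi)=\operatorname{MD}(\Lambda(\psi)\cap B_r)/r$, where $\operatorname{MD}(E)$ is the width of the thinnest slab containing $E$.
\end{definition}

For nonconvex operators $W^{2,n}$ estimates are not available, so we work with viscosity solutions.

\begin{definition}[Solutions]\label{dsol}
A $C^1$ function $u\le\psi$ is a \emph{solution} with data $(F,f,\psi)$ if $F(D^2u,x)\ge0$ everywhere and
\[
F(D^2u,x)\ge f\ \text{ in }\Omega(u),\qquad F(D^2u,x)\le f\ \text{ in }\{u<\psi\}.
\]
The case $\psi\equiv+\infty$ is the \emph{single obstacle problem}.
\end{definition}

A $C^{1,1}$ function satisfying \eqref{NS} almost everywhere, as in \cite{LP,LPS}, is a solution. This follows from the inclusion $\Omega(u)\cap\{u=\psi\}\subset\Omega(\psi)$, from (D2), and from Bony's maximum principle \cite{Lio}. A test function touching a solution from below at a point of $\{u=\psi\}$ also touches $\psi$. Thus every solution satisfies
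\begin{equation}\label{bdd}
0\le F(D^2u,x)\le\max\{L,n\lambda_1L\}.
\end{equation}
If $u\ge0$, then $\Omega(u)=\{u>0\}$, and $F(D^2u,x)\ge0$ is automatic at zeros of $u$. In that case it is enough to assume $u$ continuous, by \eqref{bdd} and (S2) below. The class of solutions is closed under $C^1_{\rm loc}$ convergence of $u$ together with locally uniform convergence of the data.

\begin{definition}[Constant data]\label{dconst}
The data are \emph{constant} if $F=G(M)$ satisfies (F1) and (F2), $f$ is a positive constant, and the obstacle $\Psi$ is either $+\infty$ or $\frac a2((x\cdot\nu)^+)^2$, with $|\nu|=1$ and $G(a\nu\otimes\nu)>f$. In the second case we define $\gamma$ by $G(\gamma\nu\otimes\nu)=f$, and we let $\kappa\in(0,1]$ be a number with
\begin{equation}\label{kap}
\kappa\le\gamma\le a-\kappa,\qquad a\le1/\kappa .
\end{equation}
\end{definition}

\subsection{Main Theorems}

\begin{theorem}[Regularity of both free boundaries]\label{T1}
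Assume (F1)--(F3), (D1), (D2) and
\begin{equation}\label{thick}
\limsup_{r\to0}\delta_r(\psi)>0 .
\end{equation}
There are $r_0,C>0$ and a rotation of the coordinates, depending only on the data, such that every solution $u$ in $B_1$ with $u(0)=0$ has the following properties.
\begin{enumerate}[(i)]
\item $0\le u\le\psi$ in $B_{r_0}$.
\item If $0\in\Gamma(u)$, then $\{u>0\}\cap B_{r_0}=\{x_n>g_1(x')\}\cap B_{r_0}$.
\item If $0\in\Gamma^\psi(u)$, then $\{u<\psi\}\cap B_{r_0}=\{x_n>g_2(x')\}\cap B_{r_0}$.
\end{enumerate}
Here $g_i\in C^1(B'_{r_0})$, $g_i(0)=|\nabla g_i(0)|=0$, and
\[
|\nabla g_i(x')-\nabla g_i(y')|\le\frac{C}{\big|\log|x'-y'|\big|}\qquad\text{for }x',y'\in B'_{r_0}.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T2}
For any constant data $(G,f,\Psi)$ with $\Psi=\frac a2(x_n^+)^2$, there is a solution $u=u(x_1,x_n)$ in $B_1$ with $0\le u\le\Psi$ and $0\in\Gamma(u)\cap\Gamma^\Psi(u)$, whose graphs $g_i=g_i(x_1)$ satisfy
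\[
g_1(t)=g_2(-t)=0,\qquad\frac{c\,t}{|\log t|}\le g_1(-t),\ g_2(t)\le\frac{C\,t}{|\log t|}
\]
for all small $t>0$. Thus neither normal has a modulus of continuity $o(1/|\log r|)$, and neither free boundary is $C^{1,\rm Dini}$.
\end{theorem}

Applying Theorem \ref{T1} in a small ball to the reduction of Subsection \ref{ssred} gives the following.

\begin{cor}
Let $F$ satisfy (F1)--(F3) and let $\phi_1\le\phi_2$ be as in Subsection \ref{ssred}. Assume that $\phi_2-\phi_1$ satisfies \eqref{thick} and that
\[
F(D^2\phi_1,x)\le-c_0,\qquad F(D^2\phi_2,x)\ge c_0\qquad\text{in }\{\phi_1<\phi_2\}.
\]
If $u$ is a viscosity solution of \eqref{FB} and $0\in\partial\{u>\phi_1\}\cap\partial\{u<\phi_2\}$, then both free boundaries are $C^{1,\log}$ graphs near $0$, and they are tangent at $0$.
\end{cor}

\begin{remark}
The hypotheses of the free boundary theorems of \cite{LP} and \cite{LPS} imply those of Theorem \ref{T1}. Condition \eqref{thick} cannot be dropped. For $F=\Delta$, $f=n$, $\psi=|x|^2$ and $u=|x|^2/2$, both free boundaries reduce to a point.
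\end{remark}

\section{Growth, Existence and Stability}\label{s2}

\subsection{Known estimates}
We use the following facts, none of which needs convexity. The exponent $\ba>0$ is small and depends only on $n,\lambda_0,\lambda_1$.

\begin{enumerate}
\item[(S1)] Functions with $\cP^+(D^2w)\ge-K$ and $\cP^-(D^2w)\le K$ satisfy the Harnack inequality and interior H\"older estimates. Functions in $\underline\cS$ satisfy the strong maximum principle, and $\sup_{B_{1/2}}w\le C(p)\|w^+\|_{L^p(B_1)}$ for every $p>0$. See \cite[Chapter 4]{CC}.
\item[(S2)] If (F1)--(F3) hold and $-K\le F(D^2w,x)\le K$ in $B_1$, then
\[
\|w\|_{C^{1,\ba}(B_{1/2})}\le C(\|w\|_{L^\infty(B_1)}+K+1).
\]
The term $1$ can be omitted if $F$ is independent of $x$. See \cite[Corollary 5.7 and Section 8.2]{CC}; the compactness proof uses the equation only through these two inequalities.
\item[(S3)] If $G=G(M)$ satisfies (F2), $f$ is constant and $G(D^2v_1)\ge f\ge G(D^2v_2)$, then $v_1-v_2\in\underline\cS$. Consequently, the directional derivatives of a solution of $G(D^2v)=f$ belong to $\cS$. See \cite[Chapter 5]{CC}.
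\item[(S4)] (Krylov's estimate.) If $w\in\cS(B_1^+)$, $|w|\le1$, and $w$ vanishes continuously on $\{x_n=0\}$, then $|w-bx_n|\le C|x|^{1+\ba}$ in $B_1^+$ for some $|b|\le C$. See \cite[Lemma 3.1]{SS}.
\item[(S5)] If $w\in\underline\cS(B_1^+)$ is continuous up to $\{x_n=0\}$, with $w\le1$ in $B_1^+$ and $w\le0$ on $\{x_n=0\}$, then $w\le Cx_n$ in $B_{1/2}^+$.
\item[(S6)] If $0\le w\in\overline\cS(B_1^+)$ and $w\ge1$ on a ball of radius $\rho$ contained in $B_{1/2}^+$, then $w\ge c(\rho)x_n$ in $B_{1/2}^+$.
\end{enumerate}
The last two are the boundary Lipschitz estimate and Hopf's lemma, given by the usual radial barriers.

\subsection{The upper obstacle and quadratic growth}

Let $A$ be a $C^\alpha$ extension of $D^2\psi|_{\Omega(\psi)}$ to $B_1$, with values in the symmetric matrices.

\begin{lemma}\label{Lpsi}
Under the assumptions of Theorem \ref{T1}, and after a rotation, we have $\Omega(\psi)=\{\psi>0\}=\{x_n>g_0(x')\}$ near $0$, with $g_0\in C^{1,\alpha}$ and $g_0(0)=|\nabla g_0(0)|=0$. Let $\nu_z$ be the upward unit normal at $z\in\Gamma(\psi)$. Then, for $z$ and $x$ small,
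\begin{equation}\label{exp}
|\psi(z+x)-\Psi_z(x)|\le C|x|^{2+\alpha},\qquad\Psi_z(x):=\tfrac{a_z}2((x\cdot\nu_z)^+)^2 .
\end{equation}
The constant data $(F(\cdot,z),f(z),\Psi_z)$, with parameters $\gamma_z$ and $a_z$, satisfy \eqref{kap} with $\kappa=\min\{1,c_0/\lambda_1,1/L\}$.
\end{lemma}

\begin{proof}
Since $F(A(0),0)>0$, we may assume $A(0)e_n=ae_n$ with $a>0$. The Lipschitz function $q=\partial_n\psi$ satisfies $\nabla q=A(x)e_n\chi_{\Omega(\psi)}$ a.e. Hence, for each $\theta\in(0,1)$, there is a ball $B_{r(\theta)}$ in which $q$ is nondecreasing in all unit directions $e$ with $e\cdot e_n\ge\theta$.

Suppose that $q$ takes both signs in every neighborhood of $0$. Then, in $B_{r(\theta)}$, we have $q>0$ on $\{x_n>\theta|x|\}$ and $q<0$ on $\{x_n<-\theta|x|\}$. This gives $\delta_r(\psi)\le2\theta$ for $r<r(\theta)$, contrary to \eqref{thick}. So $q\ge0$ near $0$, after replacing $e_n$ by $-e_n$ if necessary. Since $\partial_nq>0$ in $\Omega(\psi)$ near $0$, we get $\Omega(\psi)=\{q>0\}$ there. By monotonicity this set is a Lipschitz epigraph $\{x_n>g_0\}$. Integration in $x_n$ shows that $\psi>0$ in it.

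In this Lipschitz domain $q$ is $C^{1,\alpha}$ up to the boundary. It therefore has a $C^{1,\alpha}$ extension with gradient $ae_n$ at $0$, and the implicit function theorem gives the claims on $g_0$. As $\nabla\psi=0$ on $\Gamma(\psi)$, the matrix $A(z)$ annihilates the tangent plane at $z$. Thus $A(z)=a_z\nu_z\otimes\nu_z$. Taylor's formula in $\overline{\Omega(\psi)}$ now gives \eqref{exp}, because $|x\cdot\nu_z|\le C|x|^{1+\alpha}$ whenever exactly one of the conditions $z+x\in\Omega(\psi)$ and $x\cdot\nu_z>0$ holds. The last assertion follows from (F2), (D1) and (D2).
\end{proof}

The next lemma explains why no thickness assumption on $u$ is needed.

\begin{lemma}\label{Lvan}
Under the assumptions of Theorem \ref{T1}, $u=0$ on $\Lambda(\psi)$ in a neighborhood of $0$ that does not depend on $u$.
\end{lemma}

\begin{proof}
Let $D$ be the part of a small cylinder about $0$ that lies below the graph of $g_0$. In $D$ we have $u\le\psi=0$ and $u\in\underline\cS$. Hence $u\equiv0$ or $u<0$ in $D$. Suppose the latter. Put $t=-x_n$, and choose $b$ such that $E=\{t>b|x|^{1+\alpha}\}\cap B_\rho$ satisfies $\overline E\setminus\{0\}\subset D$ for small $\rho$. Let
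\[
\varphi=t+Kt^{1+\alpha}-3b|x|^{1+\alpha}.
\]
Since $t^{\alpha-1}\ge|x|^{\alpha-1}$, we have $\cP^-(D^2\varphi)>0$ in $E$ for large $K$. If $K\rho^\alpha\le1$, then $\varphi\le0$ on $\partial E\cap B_\rho$. The maximum principle gives $u+c\varphi\le0$ in $E$ for some $c>0$, so $\partial_nu(0)\ne0$. But $u$ touches $\psi$ at $0$, so $\nabla u(0)=0$, a contradiction.
\end{proof}

\begin{lemma}[Quadratic growth]\label{Lgr}
Let $u$ be a solution in $B_{4r}(z)$, with $z\in\Lambda(\psi)$ and $u(z)=0$. Then $\|u_{z,r}\|_{C^{1,\ba}(B_1)}\le C$.
\end{lemma}

\begin{proof}
The function $L|x|^2-u_{z,r}$ is nonnegative in $B_4$ and vanishes at $0$. By \eqref{bdd} and the Harnack inequality, it is bounded in $B_2$. Now apply (S2).
\end{proof}

\subsection{Existence and stability for constant data}

\begin{lemma}\label{Lex}
Let $(G,f,\Psi)$ be constant data.
\begin{enumerate}[(i)]
\item Suppose that $v_1\le\Psi$ and $G(D^2v_1)\ge f$ in $\{v_1>0\}$, and that $v_2\ge0$ and $G(D^2v_2)\le f$ in $\{v_2<\Psi\}$. Then $v_1-v_2\in\underline\cS$ in $\{v_1>v_2\}$. In particular, $v_1$ and $v_2$ obey the comparison principle.
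\item In a bounded convex domain, there is a nonnegative solution with any prescribed continuous boundary values $\varphi$ satisfying $0\le\varphi\le\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\{v_1>v_2\}$ both differential inequalities hold, so (i) follows from (S3). For (ii), apply Perron's method \cite[Sections 3--5]{CIL} to
\[
\max\big\{\min\{f-G(D^2v),\,v\},\ v-\Psi\big\}=0 .
\]
The solution of $G(D^2w)=0$ with boundary values $\varphi$ is a supersolution. The solution of $G(D^2w)=G(a\nu\otimes\nu)$ with the same boundary values lies below $\Psi$ and is a subsolution. If $\Psi=+\infty$, use $G(D^2w)=f$ instead.
\end{proof}

An approximation lemma with an algebraic rate, for equations without obstacles, appears in \cite{SS}. We need the following version.

\begin{prop}[Stability]\label{Pst}
Let $u\ge0$ be a solution with data $(F,f,\psi)$ in $B_1$, with $|\nabla u|\le\ell$. Let $(G,f_0,\Psi)$ be constant data and let $0<\vartheta\le1$. Assume that, in $B_1$,
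\[
|F(M,x)-G(M)|\le\vartheta(1+\|M\|),\qquad|f-f_0|\le\vartheta,
\]
and that either $|\psi-\Psi|\le\vartheta$ or $\psi=\Psi=+\infty$. Then there is a solution $v\ge0$ with data $(G,f_0,\Psi)$ such that $|u-v|\le C(\ell)\vartheta^{1/4}$ in $B_1$.
\end{prop}

\begin{proof}
Let $v$ have the Lipschitz boundary values $\min\{u,\Psi\}$, which differ from $u$ by at most $\vartheta$. For $x_0\in\partial B_1$, the function $b(y)=(1-y\cdot x_0)^{1/2}$ satisfies $\cP^+(D^2b)\le-c$ in $B_1$, and it equals $|y-x_0|/\sqrt2$ on $\partial B_1$. Using it as a barrier, we get
\begin{equation}\label{hol}
|v(y)-v(x_0)|\le C|y-x_0|^{1/2}.
\end{equation}
Put $t=\sqrt\vartheta$ and $K=3/\lambda_0$. Let $(x,y)$ maximize
\[
u(x)-v(y)-\frac{|x-y|^2}{2t}+Kt|x|^2
\]
over $\overline B_1\times\overline B_1$. Comparison with $(y,y)$ gives $|x-y|\le Ct$. If $x$ or $y$ lies on $\partial B_1$, then $u(x)-v(y)\le C\sqrt t$, by \eqref{hol} and the Lipschitz bound for $u$.

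Suppose that both points are interior and that $u(x)-v(y)>\ell|x-y|+\vartheta$. Then $u(x)>0$ and $v(y)<u(y)-\vartheta\le\Psi(y)$. The theorem on sums \cite[Theorem 3.2]{CIL} gives matrices $X\le Y$ with $\|X\|,\|Y\|\le3/t$ such that $F(X-2KtI,x)\ge f(x)$ and $G(Y)\le f_0$. Hence
\[
f_0-\vartheta\le F(X,x)-2n\lambda_0Kt\le G(Y)+\vartheta(1+3/t)-6nt\le f_0+4t-6nt,
\]
which is impossible. So $u(x)-v(y)\le C\sqrt t$ in all cases, and therefore $u-v\le C\sqrt t$ in $B_1$.

For the reverse bound, replace $u(x)-v(y)$ by $v(y)-u(x)$. At an interior maximum with $v(y)-u(x)>Ct$, we have $v(y)>0$ and $u(x)<\psi(x)$. We obtain $Y\le X$ with $G(Y)\ge f_0$ and $F(X+2KtI,x)\le f(x)$, and the same contradiction follows.
\end{proof}

\section{Regularity of the Free Boundaries $\Gamma(u)$ and $\Gamma^\psi(u)$}\label{s3}

\subsection{Non-degeneracy}

The first lemma is the usual non-degeneracy property; compare \cite{CKS,LP}.

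\begin{lemma}\label{Lnd}
If $u$ is a solution and $|u|\le cr^2$ in $B_r(y)$, with $c$ small, then $u=0$ in $B_{r/2}(y)$.
\end{lemma}

\begin{proof}
Let $b=c_0/(4n\lambda_1)$ and $c<b/32$. For any $x_0$, the function $u-b|x-x_0|^2$ has no local maximum in $\Omega(u)$. If $x_0\in B_{3r/4}(y)$ and $u(x_0)>0$, its maximum over $\overline B_{r/4}(x_0)$ is therefore attained on the sphere, at a point where $u>br^2/16$. This is impossible, so $u\le0$ in $B_{3r/4}(y)$. By the strong maximum principle, $u\equiv0$ or $u<0$ there. In the second case, the same argument with $x_0=y$ gives $\osc u\ge br^2/16$, which is again impossible.
\end{proof}

We use it in the following form. Let $U=0$ on $(-\infty,s]$ and $U(t)\ge c(t-s)^2$ for $t>s$. If a solution satisfies $|u(x)-U(x\cdot e)|\le\ep$ in a ball $B$, with $|e|=1$, then for $x\in B$,
\begin{equation}\label{strip}
\begin{aligned}
&u(x)>0&&\text{if }x\cdot e>s+C\sqrt\ep,\\
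&u\equiv0\text{ near }x&&\text{if }x\cdot e<s-C\sqrt\ep\text{ and }\dist(x,\partial B)>C\sqrt\ep .
\end{aligned}
\end{equation}

The second lemma is a maximum principle for almost one-dimensional functions.

\begin{lemma}\label{L1d}
Let $Q=B_1'\times(t_0,t_1)$ with $-1\le t_0<t_1\le1$, and let $w\in C(\overline Q)$ belong to $\underline\cS$ in $Q\cap\{w>0\}$. Suppose that $|w(x',t)-w(0,t)|\le\eta$ in $Q$, and that $w(0,t_0)\le0$ and $w(0,t_1)\le0$. Then $w\le C\eta$ in $Q$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Let $\varphi=2\eta|x'|^2-K\eta x_n^2$, with $K$ so large that $\cP^+(D^2\varphi)<0$. Let $x$ be a maximum point of $w-\varphi$ in $\overline Q$. Then $|x'|<1$, since otherwise the value at $(0,x_n)$ would be larger. If $x$ is on the top or bottom, then $w(x)\le\eta$. If $x\in Q$, then $w(x)\le0$ by the choice of $K$. In both cases $\max(w-\varphi)\le(K+1)\eta$.
\end{proof}

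\subsection{Logarithmic decay and classification of global solutions}

In this subsection the data $(G,f,\Psi)$ are constant, $\Psi=\frac a2(x_n^+)^2$, and $v$ is a solution that vanishes on $\{x_n\le0\}$. No sign is assumed for $v$. Constants depend only on $n,\lambda_0,\lambda_1,\kappa$.

Let $\tau\perp e_n$. The derivative $\partial_\tau v$ vanishes outside the open set $\Omega(v)\cap\{v<\Psi\}$, and by (S3) it belongs to $\cS$ inside. Therefore
\begin{equation}\label{sub}
(\partial_\tau v)^\pm\in\underline\cS\quad\text{in the whole domain.}
\end{equation}

\begin{lemma}[Contact on a slab]\label{Lslab}
There are $m_1\in(0,1)$ and $C_1$ with the following property. Let $v$ be a solution in $B_4$ with $|\nabla'v|\le mx_n$ in $B_4^+$, where $0<m\le m_1$.
\begin{enumerate}[(i)]
\item If $v(e_n)\le\frac\gamma2-C_1m$, then $v=0$ in $B_1'\times[0,m]$.
\item If $v(e_n)\ge\frac\gamma2+C_1m$, then $v=\Psi$ in $B_1'\times[0,m]$.
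\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), let $w=v$ and $\bar\gamma=\gamma$. In case (ii), let $w=\Psi-v$ and $\bar\gamma=a-\gamma$. In both cases $\kappa\le\bar\gamma\le1/\kappa$, $|\nabla'w|\le mx_n$, and
\begin{equation}\label{weq}
\cP^+(D^2w-\bar\gamma\,e_n\otimes e_n)\ge0\quad\text{in }\{w>0\}.
\end{equation}
Fix $z'\in B_1'$ and translate $(z',0)$ to the origin. On the top of $Q=B_1'\times(0,1)$ we then have $w\le\frac{\bar\gamma}2-(C_1-2)m$. Put $b=2/\kappa$ and
\[
p=x_n-bm(1-|x'|^2),\qquad\varphi=\frac{\bar\gamma-Km}2\,(p^+)^2 .
\]
In $\overline Q\cap\{p\ge0\}$ we have $\|D^2(p^2/2)-e_n\otimes e_n\|\le Cm$. We can thus fix $K$, and then $m_1$ with $Km_1\le\kappa/2$ and $bm_1\le1$, so that
\begin{equation}\label{bar}
\cP^+\Big(\tfrac{\bar\gamma-Km}2D^2(p^2)-\bar\gamma\,e_n\otimes e_n\Big)\le-\lambda_0Km+Cm<0\quad\text{in }\overline Q\cap\{p\ge0\}.
\end{equation}

Suppose that $w-\varphi$ has a positive maximum over $\overline Q$ at $x$. The point $x$ is not on the bottom, where $w=0$. It is not on the top if $C_1$ is large, since there $\varphi\ge\frac12(\bar\gamma-Km)(1-bm)^2\ge\frac{\bar\gamma}2-Cm$. On the lateral side $p=x_n$, and the outward derivative of $\varphi$ is
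\[
2bm(\bar\gamma-Km)x_n\ge2mx_n>|\nabla'w| .
\]
So $x$ is not on that side either. Hence $x\in Q$ and $w(x)>0$. If $p(x)\ge0$, then $w-\frac{\bar\gamma-Km}2p^2$ also has a maximum at $x$, and \eqref{bar} contradicts \eqref{weq}. If $p(x)<0$, then $w$ has a local maximum at $x$, which again contradicts \eqref{weq}.

Thus $w\le\varphi$ in $Q$, and $\varphi(0,t)=0$ for $t\le m$. Since $z'$ was arbitrary, $w\le0$ in $B_1'\times[0,m]$ in the original coordinates. This proves (ii). For (i), apply the strong maximum principle to $v$ in $B_1'\times(-1,m)$.
\end{proof}

\begin{lemma}[Quadratic gain]\label{Lgain}
Given $C_0\ge1$, there are $R\ge4$ and $c\in(0,\frac1{2C_0})$ with the following property. If $v$ is a solution in $B_{4R}$ with $|\nabla'v|\le mx_n$ in $B_{4R}^+$, where $0<m\le C_0$, then
\[
|\nabla'v|\le(m-cm^2)x_n\quad\text{in }B_1^+ .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\tau\perp e_n$, and let $h=\partial_\tau v$ and $W=mx_n-h^+$. By \eqref{sub}, $0\le W\in\overline\cS(B_{4R}^+)$. By (S6), it suffices to find a ball of radius $c$ in $B_{2R}^+$ on which $W\ge cm^2$.

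Let $J=\{e_n+t\tau:|t|\le R\}$. By Lemma \ref{Lgr},
\begin{equation}\label{unif}
\|v\|_{C^{1,\ba}(B_{1/2}(y))}\le C\quad\text{for }y\in J,
\end{equation}
with $C$ independent of $R$. Put $m_2=\min\{m_1,\kappa/(4C_1)\}$.

\emph{Case 1: $m\le m_2$, and $|v(y)-\gamma/2|\ge C_1m$ for some $y\in J$.}
By Lemma \ref{Lslab}, we have $h=0$, and hence $W=m^2$, on $B_1'(y')\times\{m\}$. Apply (S5) to $1-W/m^2$ in $(y',m)+B_1^+$. It gives $W\ge m^2/2$ in $(y',m)+B_c^+$, which contains a ball as required.

\emph{Case 2: Case 1 does not occur.}
Then $\osc_Jv\le C_2m$ with $C_2$ independent of $R$. This is clear if $m\le m_2$, and it follows from \eqref{unif} if $m>m_2$. We fix $R=\max\{4,C_2\}$. The mean value theorem gives $y\in J$ with $h(y)\le m/2$, that is, $(mx_n-h)(y)\ge m/2$.

If $m>m_2$, then \eqref{unif} gives $mx_n-h\ge m/4$ in $B_c(y)$. If $m\le m_2$, then $\kappa/4\le v(y)\le\Psi(y)-\kappa/4$, so $0<v<\Psi$ in $B_{2c}(y)$ by \eqref{unif}. In that ball $0\le mx_n-h\in\cS$, and the Harnack inequality gives $mx_n-h\ge cm$ in $B_c(y)$. In either situation,
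\[
W=\min\{mx_n,\ mx_n-h\}\ge cm\ge cm^2/C_0\quad\text{in }B_c(y).\qedhere
\]
\end{proof}

\begin{prop}[Logarithmic decay]\label{Plog}
If $v$ is a solution in $B_1$ that vanishes on $\{x_n\le0\}$, then
\[
|\nabla'v(x)|\le\frac{Cx_n}{|\log x_n|}\qquad\text{for }x\in B_{1/16}^+ .
\]
\end{prop}

\begin{proof}
By Lemma \ref{Lgr}, $|\nabla v|\le C_0x_n$ in $B_{1/8}^+$. Let $r_k=(4R)^{-k}/16$, $\mu_0=C_0$ and $\mu_{k+1}=\mu_k-c\mu_k^2$. Lemma \ref{Lgain} and induction give $|\nabla'v(y)|\le\mu_ky_n$ for $y\in(x',0)+B_{r_k}^+$. Since $1/\mu_{k+1}\ge1/\mu_k+c$, we have $\mu_k\le C/(k+1)$. Now take $k$ with $r_{k+1}\le x_n<r_k$.
\end{proof}

As a consequence, global solutions are one-dimensional, as was shown in \cite{LP} for $C^{1,1}$ solutions.

\begin{cor}\label{Cglob}
A solution $v$ in $\R^n$ that vanishes on $\{x_n\le0\}$ depends only on $x_n$. If also $v(e_n)\le0$, then $v=\frac\gamma2((x_n-s)^+)^2$ for some $s\in[1,\infty]$.
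\end{cor}

\begin{proof}
Apply Proposition \ref{Plog} to $v_{0,r}$ and let $r\to\infty$. This gives $v=U(x_n)$. Since $G(D^2v)\ge0$, the function $U$ is convex, hence nonnegative and nondecreasing. If $U(1)\le0$, let $s=\sup\{U=0\}\ge1$. To the right of $s$ we have $U''=\gamma$ as long as $U<\Psi$. The parabola $\frac\gamma2(t-s)^2$ stays below $\Psi$ for all $t>s$, so it equals $U$ there.
\end{proof}

\subsection{Flat solutions of the single obstacle problem}

In this subsection $\psi=+\infty$, $F$ satisfies (F1) and (F2), and $c_0\le f\le L$. Constants depend only on $n,\lambda_0,\lambda_1,\alpha,c_0,L$. We say that the data have \emph{oscillation at most $\vartheta$} if
\[
|F(M,x)-F(M,y)|+|f(x)-f(y)|\le\vartheta(1+\|M\|)|x-y|^\alpha .
\]
For $|e|=1$, define $\gamma(e)$ by $F(\gamma(e)\,e\otimes e,0)=f(0)$. This function is Lipschitz in $e$, with values in $[c_0/\lambda_1,L/\lambda_0]$. Put
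\[
H_{e,s}(x)=\tfrac{\gamma(e)}2((x\cdot e-s)^+)^2 .
\]
We call $u$ \emph{$\ep$-flat in the direction $e$} if $|u-H_{e,s}|\le\ep$ in $B_2$ for some $s$. If in addition $0\in\Gamma(u)$ and $\ep$ is small, then \eqref{strip} gives $|s|\le C_*\sqrt\ep$ for a constant $C_*$.

\begin{lemma}[Improvement of flatness]\label{Limp}
There are $\rho\in(0,\frac1{16})$ and $\ep_0>0$ with the following property. Let $v$ be a solution in $B_1$ with constant data. Suppose that $|v-H_{e,s}|\le2\ep$ in $B_1$, with $\ep\le\ep_0$ and $|s|\le C_*\sqrt\ep$. Then there are $e'$ and $s'$ such that
\[
|e'-e|\le C\ep,\qquad|v-H_{e',s'}|\le\tfrac14\ep\rho^2\quad\text{in }B_{2\rho}.
\]
\end{lemma}

\begin{proof}
We take $e=e_n$.

\emph{Step 1: the tangential derivatives are of size $\ep$.}
By \eqref{strip}, there is $\sigma=C\sqrt\ep\ge|s|$ such that $v>0$ in $B_1\cap\{x_n>\sigma\}$ and $v=0$ in $B_{7/8}\cap\{x_n<-\sigma\}$. In the first set, $w=v-H_{e,s}$ solves $G(\gamma(e)e\otimes e+D^2w)-f=0$. Hence (S2) gives $|\nabla'v|\le C\ep/x_n$ in $B_{7/8}\cap\{x_n>2\sigma\}$. It also gives $\|v\|_{C^{1,\ba}(B_{7/8})}\le C$. Therefore
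\[
\int_{B_{7/8}}|\nabla'v|^{1/2}\le C\sqrt\ep+C\sigma\le C\sqrt\ep .
\]
As in \eqref{sub}, $(\partial_iv)^\pm\in\underline\cS$. By (S1) with $p=1/2$, we get $|\nabla'v|\le C\ep$ in $B_{3/4}$. Then (S5) yields
\begin{equation}\label{tan}
|\nabla'v|\le C\ep\,(x_n+\sigma)^+\quad\text{in }\overline B_{1/4}.
\end{equation}

\emph{Step 2: a better direction.}
We claim that there is $C_2$ such that, for each $\rho<\frac1{16}$ and for $\ep$ small depending on $\rho$, some unit vector $e'$ satisfies $|e'-e_n|\le C_2\ep$ and
\begin{equation}\label{newd}
|\partial_\tau v|\le C_2\,\ep\rho^{1+\ba}\quad\text{in }B_{4\rho},\quad\text{for all unit }\tau\perp e'.
\end{equation}
It suffices to verify this along a subsequence of any sequence $v_k$ with $\ep_k\to0$, the data being allowed to vary. By \eqref{tan} and interior H\"older estimates, we may assume that $\partial_iv_k/\ep_k\to h_i$ uniformly in $\overline B_{1/4}$ for $i<n$. Here $|h_i|\le Cx_n^+$ and $h_i\in\cS(B_{1/4}^+)$. By (S4), $|h_i-b_ix_n^+|\le C|x|^{1+\ba}$ with $|b_i|\le C$. We may also assume that $\partial_nv_k\to\gamma x_n^+$ uniformly, with $\gamma\ge c_0/\lambda_1$. Thus
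\[
\Big|\partial_iv_k-\frac{\ep_kb_i}\gamma\,\partial_nv_k\Big|\le\ep_k\big(C\rho^{1+\ba}+o(1)\big)\quad\text{in }B_{4\rho}.
\]
This gives \eqref{newd} for large $k$, with $e'$ parallel to $(\ep_kb_1,\dots,\ep_kb_{n-1},\gamma)$.

\emph{Step 3: comparison with a half-space solution.}
Let $\hat v=v_{0,2\rho}$, and rotate so that $e'=e_n$. In $Q=B_1'\times(-1,1)$ we have $|\nabla'\hat v|\le\eta:=C_2\ep\rho^{\ba}$. If $\ep$ is small depending on $\rho$, then $\hat v=0$ in $\overline Q\cap\{x_n\le-\frac12\}$ and $\hat v(e_n)$ is close to $\gamma(e')/2$. So there is $U=H_{e',\hat s}$ with $|\hat s|<\frac12$ and $U(e_n)=\hat v(e_n)$. We apply Lemma \ref{L1d} three times.

First, $\hat v>0$ in $\{\hat v>U\}$, so $\hat v-U\in\underline\cS$ there by (S3). Hence $\hat v\le U+C\eta$ in $Q$.

Next, for $t\in(-\frac12,1]$, the function $\hat v-\frac{x_n+1}{t+1}\hat v(0,t)$ belongs to $\underline\cS$ in $B_1'\times(-1,t)$. Evaluating the resulting bound at $-e_n/2$ gives $\hat v(0,t)\ge-C\eta$. Hence $\hat v\ge-C_3\eta$ in $Q$.

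Finally, $U>0$ wherever $U-\hat v-C_3\eta>0$, so this function belongs to $\underline\cS$ on its positivity set. Hence $U\le\hat v+C\eta$ in $Q$.

Scaling back, we get $|v-H_{e',s'}|\le C\ep\rho^{2+\ba}$ in $B_{2\rho}$. We fix $\rho$ with $C\rho^{\ba}\le\frac14$, and then fix $\ep_0$.
\end{proof}

\begin{prop}\label{Pflat}
There are $\ep_1,\vartheta_1,\beta>0$ such that the following hold.
\begin{enumerate}[(i)]
\item Let $u$ be a solution in $B_4$ whose data have oscillation at most $\vartheta_1$. If $|u-H_{e,s}|\le\ep_1$ in $B_4$ for some $e$ and $s$, then $u(0)\ge0$.
\item Let $u\ge0$ be a solution in $B_2$ with $0\in\Gamma(u)$. Suppose that $u$ is $\ep$-flat in the direction $e$, with $\ep\le\ep_1$, and that the data have oscillation at most $\ep^5$. Then there is a unit vector $\nu$ with $|\nu-e|\le C\ep$ such that $u_{0,r}$ is $C\ep r^\beta$-flat in the direction $\nu$ for every $r\in(0,1]$.
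\end{enumerate}
\end{prop}

\begin{proof}
(i) We first show that for each $\ep\le\ep_0$ there is $\vartheta(\ep)>0$ with this property: if $0\in\Gamma(u)$, $u$ is $\ep$-flat, and the oscillation is at most $\vartheta(\ep)$, then $u_{0,\rho}$ is $\ep$-flat in some direction. Otherwise, take counterexamples $u_k$ with oscillation tending to $0$. By (S2), a subsequence converges in $C^1_{\rm loc}(B_2)$ to a solution $v$ with constant data, and the corresponding half-space solutions converge too. Lemma \ref{Limp} applies to $v$. It shows that $(u_k)_{0,\rho}$ is $\ep$-flat for large $k$, a contradiction.

Now suppose that $u(0)<0$. Let $y$ be a point of $\Lambda(u)$ nearest to $0$, and let $r=|y|$. By \eqref{strip}, $|s|\le C\sqrt{\ep_1}$, the point $y$ exists, and $r\le C\sqrt{\ep_1}$. Also $y\in\Gamma(u)$. If $\vartheta_1$ is small depending on $\ep_1$, then $u_{y,1}$ is $2\ep_1$-flat. By the previous paragraph, so is $u_{y,\rho^k}$ for every $k\ge0$.

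Choose $k$ with $\rho^{k+1}<2r\le\rho^k$, and let $e'$ be the corresponding direction. For small $\ep_1$, \eqref{strip} shows that in $B_{2r}(y)$,
\[
u>0\ \text{ where }(x-y)\cdot e'>\tfrac r4,\qquad u=0\ \text{ where }(x-y)\cdot e'<-\tfrac r4 .
\]
Since $u(0)<0$, we have $-y\cdot e'\le r/4$. So $u$ vanishes near $-\frac{3r}4e'$, which contradicts the choice of $y$.

(ii) Choose $\beta\le\alpha/5$ with $\rho^\beta\ge\frac12$, and let $\eta_k=\ep\rho^{k\beta}$. The data of $u_k=u_{0,\rho^k}$ have oscillation at most $\eta_k^5$. Suppose that $u_k$ is $\eta_k$-flat in a direction $e^k$. By (S2) and Proposition \ref{Pst}, there is a solution $v$ with constant data such that
\[
|u_k-v|\le C\eta_k^{5/4}\le\tfrac14\eta_k\rho^2\quad\text{in }B_1,
\]
provided $\ep_1$ is small. Lemma \ref{Limp} then shows that $u_{k+1}$ is $\frac12\eta_k$-flat, hence $\eta_{k+1}$-flat, in a direction $e^{k+1}$ with $|e^{k+1}-e^k|\le C\eta_k$. By induction, $e^k\to\nu$ and $|e^k-\nu|\le C\eta_k$. The conclusion follows because $H_{e,s}$ is Lipschitz in $e$.
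\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We return to the assumptions of Theorem \ref{T1}, in the coordinates of Lemma \ref{Lpsi}. All neighborhoods and smallness conditions below are independent of $u$.

\begin{lemma}\label{Lpos}
We have $u\ge0$ near $0$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$ with $u_j(0)=0$ and points $x_j\to0$ with $u_j(x_j)<0$. By Lemma \ref{Lvan}, $x_j\in\Omega(\psi)$. Write $x_j=z_j+d_j\nu_{z_j}$, where $z_j$ is a nearest point of $\Gamma(\psi)$.

By Lemmas \ref{Lpsi}--\ref{Lgr}, a subsequence of $(u_j)_{z_j,d_j}$ converges in $C^1_{\rm loc}(\R^n)$ to a solution $v$ with data $(F(\cdot,0),f(0),\Psi_0)$. It vanishes on $\{x_n\le0\}$, and $v(e_n)\le0$. By Corollary \ref{Cglob}, $v=\frac{\gamma_0}2((x_n-s)^+)^2$ with $s\in[1,\infty]$. In particular $\Psi_0-v\ge\kappa/8$ in $B_{1/2}(e_n)$.

For large $j$, the function $(u_j)_{x_j,d_j/8}$ therefore solves the single obstacle problem in $B_4$ and satisfies the hypotheses of Proposition \ref{Pflat}(i). This gives $u_j(x_j)\ge0$, a contradiction.
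\end{proof}

For $z\in\Gamma(\psi)$, let $\cU_z$ consist of the profiles
\begin{equation}\label{prof}
\frac{\gamma_z}2((t-s)^+)^2\qquad\text{and}\qquad\frac{a_z}2(t^+)^2-\frac{a_z-\gamma_z}2((t-s)^+)^2,\qquad0\le s\le1 .
\end{equation}
For $U\in\cU_z$, the function $U(x\cdot\nu_z)$ is a solution with data $(F(\cdot,z),f(z),\Psi_z)$. The values $U(1)$ fill the interval $[0,a_z/2]$. Each $U$ vanishes on $(-\infty,s_U]$ and is at least $\frac{\gamma_z}2(t-s_U)^2$ for $t>s_U$, where $s_U=s$ for the first type and $s_U=0$ for the second.

\begin{lemma}\label{Lapp}
For $z\in\Gamma(\psi)$ near $0$ and for small $r$, there is $U\in\cU_z$ such that
\[
|u_{z,r}(x)-U(x\cdot\nu_z)|\le\frac C{|\log r|}\quad\text{in }B_1 .
\]
\end{lemma}

\begin{proof}
Rotate so that $\nu_z=e_n$. We freeze the data at the larger scale $t=r^{1-\alpha/16}$. By \eqref{exp} and Lemmas \ref{Lgr} and \ref{Lpos}, Proposition \ref{Pst} applies to $u_{z,t}$ with $\vartheta=Ct^\alpha$. It gives a solution $0\le v\le\Psi_z$ with constant data such that $|u_{z,t}-v|\le Ct^{\alpha/4}$ in $B_1$. For $\hat v=v_{0,r/t}$, we obtain
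\[
|u_{z,r}-\hat v|\le Ct^{\alpha/4}r^{-\alpha/8}\le Cr^{\alpha/16}\quad\text{in }B_1 .
\]
By Proposition \ref{Plog}, $|\nabla'\hat v|\le C/|\log(r/t)|\le C/|\log r|$ in $Q=B_1'\times(0,1)$. Choose $U\in\cU_z$ with $U(1)=\hat v(e_n)$. Lemmas \ref{Lex}(i) and \ref{L1d}, applied to $\pm(\hat v-U(x_n))$, give $|\hat v-U|\le C/|\log r|$ in $Q$. Both $\hat v$ and $U$ vanish for $x_n\le0$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is Lemma \ref{Lpos}. Assume $0\in\Gamma(u)$. A point $y\in\Gamma(u)$ near $0$ lies in $\overline{\Omega(\psi)}$. We write $y=z+d\nu_z$, where $d=d(y)=\dist(y,\Gamma(\psi))$ and $z$ is a nearest point.

\emph{Step 1: the normal.}
If $d=0$, put $\nu(y)=\nu_z$. Let $d>0$. By Lemma \ref{Lapp}, some $U\in\cU_z$ satisfies
\begin{equation}\label{st1}
|u_{z,4d}-U(x\cdot\nu_z)|\le\ep\quad\text{in }B_1,
\end{equation}
with $\ep=C/|\log d|$. Since $\nu_z/4\in\Gamma(u_{z,4d})$, \eqref{strip} gives $|s_U-\frac14|\le C\sqrt\ep$. So $U$ is of the first type in \eqref{prof}, and $\Psi_z-U\ge\kappa/128$ in $B_{1/8}(\nu_z/4)$. By \eqref{exp}, $u<\psi$ in $B_{d/2}(y)$.

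Thus $u_{y,d/4}$ solves the single obstacle problem in $B_2$. It is $C\ep$-flat in the direction $\nu_z$, and its data have oscillation at most $Cd^\alpha\le\ep^5$. Proposition \ref{Pflat}(ii) gives a unit vector $\nu(y)$ with
\begin{equation}\label{nu}
|\nu(y)-\nu_z|\le C\ep .
\end{equation}
Since $r^\beta|\log r|$ is increasing for small $r$, we have $\ep(r/d)^\beta\le C/|\log r|$ for $r\le d$. Hence the same proposition shows that
\begin{equation}\label{fl}
u_{y,r}\text{ is }\frac C{|\log r|}\text{-flat in the direction }\nu(y)\quad\text{for }0<r\le d/4 .
\end{equation}

\emph{Step 2: the graph.}
Let $\omega(r)=C|\log r|^{-1/2}$. We claim that, for all small $r$, in $B_r(y)$,
\begin{equation}\label{cone}
\begin{aligned}
&u>0&&\text{where }(x-y)\cdot\nu(y)>r\omega(r),\\
&u=0&&\text{where }(x-y)\cdot\nu(y)<-r\omega(r).
\end{aligned}
\end{equation}
For $r\le d/4$, this follows from \eqref{fl} and \eqref{strip}. For $r>d/4$, we have $B_r(y)\subset B_{5r}(z)$. Apply Lemma \ref{Lapp} at scale $10r$, together with \eqref{strip}. As $y\in\Gamma(u)$, this gives \eqref{cone} with $\nu_z$ in place of $\nu(y)$. By \eqref{nu}, $|\nu(y)-\nu_z|\le C/|\log r|$, and the claim follows.

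We have $\nu(y)\to e_n$ as $y\to0$. So, in a small cylinder $B'_{r_1}\times(-r_1,r_1)$, every $y\in\Gamma(u)$ has the property that $u>0$ where $x_n-y_n>|x-y|/2$ and $u=0$ where $x_n-y_n<-|x-y|/2$. Taking $y=0$, we see that each vertical segment of the cylinder meets $\Gamma(u)$. It follows that $\{u>0\}$ is the epigraph of a Lipschitz function $g_1$ there. By \eqref{cone}, $g_1$ is differentiable everywhere and $\nu(y)$ is the upward normal of its graph.

\emph{Step 3: the modulus of continuity.}
Let $y,\bar y\in\Gamma(u)$ be near $0$, with $r=|y-\bar y|>0$ and $d(y)\ge d(\bar y)$. If $d(y)\le20r$, then $|z-\bar z|\le41r$, and \eqref{nu} gives
\[
|\nu(y)-\nu(\bar y)|\le\frac C{|\log r|}+Cr^\alpha\le\frac C{|\log r|}.
\]
If $d(y)>20r$, then \eqref{fl} holds at scale $4r$ at both points. On $B_{r/2}(y+2re_n)$, the two approximating half-space solutions are quadratic polynomials, and they differ by at most $Cr^2/|\log r|$. Their Hessians $\gamma\,\nu(y)\otimes\nu(y)$ and $\bar\gamma\,\nu(\bar y)\otimes\nu(\bar y)$ therefore differ by at most $C/|\log r|$. Since $\gamma,\bar\gamma\ge c$ and both vectors are close to $e_n$, we again get $|\nu(y)-\nu(\bar y)|\le C/|\log r|$. This proves (ii).

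\emph{Step 4: the upper free boundary.}
As in \cite{LPS,LP}, consider $\tilde u=\psi-u$. Put
\[
\tilde F(M,x)=F(A(x),x)-F(A(x)-M,x),\qquad\tilde f(x)=F(A(x),x)-f(x).
\]
We have $\tilde f\ge c_0/2$ near $0$, and $\tilde F(D^2\psi,x)-\tilde f=f\ge c_0$ in $\Omega(\psi)$. So $(\tilde F,\tilde f,\psi)$ satisfies (F1)--(F3), (D1) and (D2) in a small ball, with new constants.

In this ball $0\le\tilde u\le\psi$. The sets $\{\tilde u>0\}=\{u<\psi\}$ and $\{\tilde u<\psi\}=\{u>0\}$ lie in $\Omega(\psi)$, where $\psi\in C^2$ and $D^2\psi=A$. Hence $\tilde F(D^2\tilde u,x)\ge\tilde f$ in the first set and $\tilde F(D^2\tilde u,x)\le\tilde f$ in the second. Thus $\tilde u$ is a solution, and $\Gamma(\tilde u)=\Gamma^\psi(u)$. After rescaling, (ii) for $\tilde u$ is (iii) for $u$.
\end{proof}

\section{Optimality of the Logarithmic Modulus}\label{s4}

The example is a monotone planar solution, in the spirit of the counterexample in \cite{SUW}. For such a solution, the quadratic gain of Lemma \ref{Lgain} has a matching lower bound.

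\begin{proof}[Proof of Theorem \ref{T2}]
Restrict $G$ to matrices acting on the $(x_1,x_n)$-plane. A viscosity solution remains one when dummy variables are added, so we may assume $n=2$.

\emph{Step 1: construction.}
Choose $b>0$ with $\lambda_1b\le\min\{f,\,G(ae_2\otimes e_2)-f\}$, and $\ell>1$ with $b(\ell-1)^2\ge a$. Let $\theta$ be continuous and nondecreasing, with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$. Let $u\ge0$ be the solution in $(-\ell-1,\ell+1)\times(-1,1)$ with boundary values $\theta(x_1)\Psi$. By Lemma \ref{Lex}(i),
\[
\Psi-\tfrac b2((\ell-x_1)^+)^2\le u\le\tfrac b2((x_1+\ell)^+)^2 .
\]
So $u=0$ for $x_1\le-\ell$ and $u=\Psi$ for $x_1\ge\ell$, and $u$ extends to a solution in $\R\times(-1,1)$. Comparison with its translates gives $h:=\partial_1u\ge0$.

The set of $t$ such that $u$ vanishes near $(t,0)$ is open, nonempty and bounded above. Translate so that its supremum is $0$. Then $0\in\Gamma(u)\cap\Gamma^\Psi(u)$, and $h$ does not vanish identically in any neighborhood of $0$.

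Theorem \ref{T1} provides $g_1,g_2\ge0$ and the claimed upper bounds. By monotonicity, $g_1(t)=g_2(-t)=0$ for small $t\ge0$. Put $g=g_1+g_2$. Near $0$, the set $N=\{0<u<\Psi\}$ equals $\{x_2>g(x_1)\}$. The function $h$ belongs to $\cS$ in $N$, is positive there by the strong maximum principle, and vanishes elsewhere. For small $r$, define
\[
m(r)=\frac{h(re_2)}r,\qquad\sigma(r)=\max_{|t|\le4r}g(t),\qquad\mu(r)=\inf_{B_r\cap\{x_2>\sigma(r)\}}\frac{h(x)}{x_2-\sigma(r)} .
\]
We have $\sigma(r)=o(r)$, and $m(r)\to0$ by Proposition \ref{Plog}.

\emph{Step 2: comparability.}
We claim that
\begin{equation}\label{cmp}
h\le Cm(r)x_2\ \text{ in }B_{16r}^+,\qquad cm(r)\le\mu(r)\le2m(r),\qquad\sigma(r)\le Crm(r).
\end{equation}
Harnack chains in the Lipschitz domain $N$ give $h(x)\le Crm(r)\,(r/\dist(x,\partial N))^q$ in $N\cap B_{64r}$, for some $q\ge1$. By \eqref{sub} and (S1) with $p=1/(2q)$, we get $h\le Crm(r)$ in $B_{32r}$. Then (S5) gives the first estimate.

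The half-disc $\sigma(r)e_2+B_{4r}^+$ lies in $N$. The Harnack inequality and (S6) in this half-disc give $\mu(r)\ge cm(r)$. Letting $x\to re_2$ gives $\mu(r)\le2m(r)$.

For the last estimate, let $y=(t,d)\in\Gamma(u)$ with $|t|\le4r$ and $d>0$, and put $z=(t,0)$. By the first estimate, $|\partial_1u_{z,4d}|\le Cm(r)$ in $(-1,1)\times(0,1)$. As at the end of the proof of Lemma \ref{Lapp}, this implies \eqref{st1} with $\ep=Cm(r)$. The data are constant, so the derivation of \eqref{nu} is valid for any small $\ep$. It gives $|g_1'(t)|\le Cm(r)$. At zeros of $g_1$ we have $g_1'=0$. The same argument for $\Psi-u$ bounds $g_2'$. Integration from $0$ completes the proof of \eqref{cmp}.

\emph{Step 3: a lower bound for $m$.}
Let $\sigma'=\sigma(r/8)$. The half-disc $\sigma'e_2+B_{r/2}^+$ lies in $N\cap B_r$. In it, $w=\mu(r)(x_2-\sigma')-h$ belongs to $\cS$, and $w\le0$ on the flat side. Since $h\ge\mu(r)(x_2-\sigma(r))$ throughout $B_r$, we also have $w\le\mu(r)\sigma(r)$. By (S5),
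\[
w\le C\mu(r)\frac{\sigma(r)}r\,(x_2-\sigma')\quad\text{in }B_{r/8}\cap\{x_2>\sigma'\}.
\]
Together with \eqref{cmp}, this gives
\[
\mu(r/8)\ge\mu(r)-C\mu(r)^2 .
\]
Hence $1/\mu(r/8)\le1/\mu(r)+2C$ for all $r$ up to some small $r_1$. The continuous positive function $m$ is bounded below on $[r_1/8,r_1]$. By iteration,
\begin{equation}\label{low}
m(r)\ge\frac c{|\log r|}\quad\text{for small }r .
\end{equation}

\emph{Step 4: the height of the free boundaries.}
Let $t>0$ be small. By \eqref{cmp}, the number $\bar m=Cm(2t)$ satisfies $0\le h\le\bar mx_2$ in $B_{32t}^+$ and $\mu(2t)\ge2c_1\bar m$, for a constant $c_1>0$. Fix $K=\max\{4,2C_1/c_1\}$ and put $r=t/K$. For small $t$ we have $\bar m\le m_1$ and $\sigma(2t)\le r/2$. Therefore
\[
h(x_1,r)\ge c_1\bar mr\quad\text{for }|x_1|\le t .
\]
The origin lies on both free boundaries, so neither alternative of Lemma \ref{Lslab} can hold for $u_{0,r}$. That is, $|u(0,r)-\frac\gamma2r^2|<C_1\bar mr^2$. Integrating $h$ along $\{x_2=r\}$, we find
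\[
u(-t,r)\le\big(\tfrac\gamma2-C_1\bar m\big)r^2,\qquad u(t,r)\ge\big(\tfrac\gamma2+C_1\bar m\big)r^2 .
\]
Apply Lemma \ref{Lslab} at scale $r$ at the points $(-t,0)$ and $(t,0)$. With \eqref{low}, it gives
\[
g_1(-t),\ g_2(t)\ge\bar mr\ge\frac{c\,t}{|\log t|}.\qedhere
\]
\end{proof}

\end{document}
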